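\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tw}{tw}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Graphs with few eigenvalues less than $-2$]
{Graphs with a bounded number of eigenvalues less than $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Cameron, Goethals, Seidel, and Shult from graphs with no eigenvalue less than $-2$ to graphs with at most $r$ such eigenvalues, for every $r$.
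There is a finite set of vectors in a space with $r$ negative squares such that these graphs are exactly those represented by sums of a vector from the set and a vector of norm at most $2$ in $\Z^n\oplus E_8^m$.
The size of this set is at least a tower of height $r$.
If more negative squares are allowed, then $2^{O(r)}$ vectors suffice for each graph, and this order is best possible.
Our results also apply to edge-signed graphs without large negative cliques, and to graphs whose $k$-th largest eigenvalue is at most $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with adjacency matrix $A(G)$ and eigenvalues
\[
\lambda_1(G)\leqslant\lambda_2(G)\leqslant\cdots.
\]
By the theorem of Cameron, Goethals, Seidel, and Shult \cite{CGSS}, we have $\lambda_1(G)\geqslant-2$ if and only if $A(G)+2I$ is the Gram matrix of vectors of norm $2$ in a lattice $\Z^n\oplus E_8^m$.
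(The norm of a vector is its inner product with itself.)
Greaves, Koolen, Munemasa, Sano, and Taniguchi \cite{GKMST} classified the edge-signed graphs for which this Gram matrix is positive definite.
Most extensions of the theorem lower the threshold $-2$.
This direction was opened by Hoffman \cite{Hoffman} and Woo and Neumaier \cite{WN}, and it has led to results at $-3$ under a fatness or minimum valency assumption \cite{JKMT,KYY,CKLY}, and to a classification slightly below $-2$ without one \cite{AJ}.

In this article we keep the threshold and allow $r$ eigenvalues to lie below it.
The matrix $A(G)+2I$ is then indefinite, and the classification of finite root systems no longer applies to it.
The case $r=1$ already includes the complements of all graphs with second largest eigenvalue at most $1$, whose characterisation is an old problem of Hoffman (see \cite{Cvetkovic}).
The closest earlier results concern this case.
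Chen, Liu, Shan, and Stani\'c \cite{CLSS} classified the pairs $(G,b)$, with $b$ a $(0,1)$-vector, for which $A(G)+2I+bb^\top-J$ is positive semidefinite, and Chen, Cha, and Shan \cite{CCS} solved Hoffman's problem for graphs with clique number at least $90$.
For general $r$, the corresponding question at the threshold $0$ was answered by Torga\v sev \cite{Torgasev}: up to twins and isolated vertices, only finitely many graphs have $r$ negative eigenvalues.
Graphs in Lorentzian space were studied by Neumaier and Seidel \cite{NS}.

We show that, for every $r$, all of the indefinite behaviour is carried by a finite set of vectors.
Write $\R^{p,r}$ for the real inner product space with $p$ positive and $r$ negative squares.

\begin{theorem}\label{thm:main}
For every $r\geqslant0$ there exist an integer $p$ and a finite set $\cC_r\subset\R^{p,r}$ with the following property.
A graph $G$ has at most $r$ eigenvalues less than $-2$ if and only if, for some $n$ and $m$, the matrix $A(G)+2I$ is the Gram matrix of vectors
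\[
c_v+w_v\in\R^{p,r}\oplus(\Z^n\oplus E_8^m)\qquad(v\in V(G)),
\]
where $c_v\in\cC_r$, and $w_v\in\Z^n\oplus E_8^m$ has norm at most $2$.
\end{theorem}

The theorem of \cite{CGSS} says that one can take $\cC_0=\{0\}$.
If we do not restrict the number of negative squares, then we obtain a single exponential bound.

\begin{theorem}\label{thm:exp}
There is an absolute constant $C$ with the following property.
If a graph $G$ has at most $r$ eigenvalues less than $-2$, then $A(G)+2I=L+T$, where $L$ has at most $C^{r+1}$ distinct rows and $T$ is the Gram matrix of vectors of norm at most $2$ in some $\Z^n\oplus E_8^m$.
\end{theorem}

Conversely, if $A(G)+2I$ has this form and $L$ has $K$ distinct rows, then $G$ has at most $K$ eigenvalues less than $-2$.
Thus a class of graphs has boundedly many eigenvalues less than $-2$ exactly when it arises from root systems by such a bounded modification.

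A set $\cC_r$ as in Theorem~\ref{thm:main} can be computed in principle, but we do not list it for any $r\geqslant1$.
The next theorem shows that its size has no elementary bound.
Put $\tw(1)=2$ and $\tw(r+1)=2^{\tw(r)}$.

\begin{theorem}\label{thm:lower}
Let $r\geqslant1$.
\begin{enumerate}
\item[(i)] The bound $C^{r+1}$ in Theorem~\ref{thm:exp} cannot be replaced by a number less than $2^r$.
\item[(ii)] Every set $\cC_r$ as in Theorem~\ref{thm:main} has at least $\tw(r)$ elements, even if only trees are to be represented.
\end{enumerate}
\end{theorem}

We deduce Theorems~\ref{thm:main} and~\ref{thm:exp} from a result on integer matrices (Theorem~\ref{thm:general}).
One step of its proof replaces a large homogeneous set of vertices by its centroid.
That idea comes from the fat vertices of \cite{Hoffman,WN} and from the Ramsey-theoretic projection method of \cite{BDKS}.

Section~\ref{sec:pre} contains the terminology and the general statement.
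We prove the exponential bound in Section~\ref{sec:class}, and we reduce the number of negative squares to $r$ in Section~\ref{sec:index}.
Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower} and shows that Theorem~\ref{thm:exp} has no analogue at $-3$.
In Section~\ref{sec:appl} we apply our results to edge-signed graphs and to Hoffman's problem.

\section{Integer matrices and representations}
\label{sec:pre}

Let $M$ be a real symmetric matrix whose rows and columns are indexed by a finite set $V$ of \textbf{vertices}.
Let $x_v$ $(v\in V)$ be the standard basis of $\R^V$, and write
\[
\ip{y}{y'}=y^\top My',\qquad N(y)=\ip{y}{y}.
\]
The \textbf{index} $\ind M$ is the number of negative eigenvalues of $M$, that is, the largest dimension of a subspace on which this form is negative definite.
The index does not increase when we pass to a principal submatrix or add a positive semidefinite matrix.
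It does not change when we repeat a row together with the corresponding column.

Let $\Lambda$ be an orthogonal sum of copies of $\Z$ and $E_8$, with inner product $(\ ,\ )$.
We call the summands \textbf{blocks}, and we write $e_i$ for a generator of a block $i$ of type $\Z$.
For $\xi\in\Lambda\otimes\R$ and a set $Y$ of blocks, $\xi^Y$ denotes the component of $\xi$ in the blocks of $Y$.
The \textbf{support} of $\xi$ is the set of blocks in which it has a nonzero component.
A vector of $\Lambda$ is \textbf{short} if its norm is at most $2$.
Thus a short vector is $0$, $\pm e_i$, $\pm e_i\pm e_j$, or one of the $240$ roots of a block of type $E_8$.
At most $1+240|Y|^2$ short vectors have their support in $Y$.

A \textbf{root decomposition} of an integer matrix $M$ is an expression $M=L+T$, where $T_{uv}=(w_u,w_v)$ for some short vectors $w_v$ in such a lattice.
We call $L$ the \textbf{core} and $w_v$ the \textbf{tail} of $v$.
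Two vertices lie in the same \textbf{class} of the decomposition if their rows in $L$ are equal, and the \textbf{size} of the decomposition is the number of classes.
Since $L$ is symmetric, $L_{uv}$ depends only on the classes of $u$ and $v$.

An \textbf{edge-signed graph} $\Sigma$ is a graph whose edges are labelled $+1$ or $-1$.
Its adjacency matrix $A(\Sigma)$ has these labels as its nonzero entries.
We use the following case of a theorem of Jiang and Polyanskii; for earlier results of this kind see \cite{KRS,Vijayakumar}.

\begin{theorem}[\cite{JP}]\label{thm:local}
There is an absolute constant $s_0\geqslant3$ such that an edge-signed graph has smallest eigenvalue at least $-2$ whenever all its induced subgraphs on at most $s_0$ vertices do.
\end{theorem}

\begin{lemma}\label{lem:witt}
Let $T$ be a symmetric integer matrix with diagonal entries at most $2$.
If every principal submatrix of order at most $s_0$ is positive semidefinite, then $T$ is the Gram matrix of short vectors.
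\end{lemma}
\begin{proof}
The diagonal entries are non-negative, and a row with diagonal entry $0$ is zero.
Equip $\R^V$ with the form given by $T$.
For each $v$ with $T_{vv}=1$, adjoin a new unit vector $f_v$ orthogonal to everything else.
Consider the family consisting of $x_v$ for $T_{vv}=2$, and of $x_v+f_v$ and $x_v-f_v$ for $T_{vv}=1$.
Its members have norm $2$ and integer inner products, and any $s_0$ of them have a positive semidefinite Gram matrix.

If two members have inner product $\pm2$, then their difference or sum has norm $0$, and so is orthogonal to every member.
We may then discard one of the two without affecting whether the Gram matrix is positive semidefinite.
The Gram matrix that finally remains is $A(\Sigma)+2I$ for an edge-signed graph $\Sigma$, and it is positive semidefinite by Theorem~\ref{thm:local}.
Hence $T$ is positive semidefinite.

It follows that $T$ is the Gram matrix of vectors of norm at most $2$ that generate a positive definite integral lattice.
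By Witt's theorem \cite[Chapter 4, Section 3]{CS}, this lattice is an orthogonal sum of lattices $\Z$, $A_n$, $D_n$, $E_6$, $E_7$, $E_8$.
Each of these embeds in some $\Z^n$ or in $E_8$.
\end{proof}

A set $X$ of at least two vertices is \textbf{homogeneous} with \textbf{gap} $a$ if the principal submatrix of $M$ on $X$ is $aI+bJ$ for some $b$, where $J$ is the all-ones matrix.
In that case $N(x_u-x_v)=2a$ for distinct $u,v\in X$.
Let $B\geqslant1$ and $t\geqslant2$ be integers.
We call a symmetric integer matrix \textbf{$(B,t)$-admissible} if its entries lie in $[-B,B]$ and it has no homogeneous set of $t$ vertices with gap at least $3$.
For every graph $G$, the matrices $A(G)+2I$ and $I-A(G)$ are $(2,2)$-admissible.

\begin{theorem}\label{thm:general}
There are numbers $C=C(B,t)$ and $K=K(B,t,r)$ such that every $(B,t)$-admissible matrix of index at most $r$ has
\begin{enumerate}
\item[(i)] a root decomposition of size at most $C^{r+1}$;
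\item[(ii)] a root decomposition of size at most $K$ whose core has index at most $r$.
\end{enumerate}
The function $K$ is computable.
\end{theorem}

The conditions on the index and on homogeneous sets are both necessary.

\begin{lemma}\label{lem:converse}
If $M$ has a root decomposition of size $K$, then $\ind M\leqslant K$, and every homogeneous set with gap at least $3$ has at most $3K$ vertices.
\end{lemma}
\begin{proof}
We have $\ind M\leqslant\ind L\leqslant K$.
Suppose that four vertices of a homogeneous set with gap $a\geqslant3$ lie in one class.
On these vertices $T=aI+b'J$ with $a+b'\leqslant2$, so $b'\leqslant-1$.
The sum of the entries of this submatrix is $4(a+4b')<0$, although $T$ is positive semidefinite.
\end{proof}

\section{Classification of matrices with bounded index}
\label{sec:class}

In this section we prove Theorem~\ref{thm:general}(i).
Throughout, $M$ is a $(B,t)$-admissible matrix of index at most $r$.
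A vector of $\R^V$ is \textbf{balanced} for a partition of $V$ if its entries sum to zero on each part.

\begin{lemma}\label{lem:partition}
For every positive integer $s$ there is a partition of $V$ into at most $(2B+1)^{sr}$ parts such that $N(y)\geqslant0$ for every balanced vector $y$ with at most $s$ nonzero entries.
\end{lemma}
\begin{proof}
Suppose that vectors $y_1,\dots,y_i$ have been chosen, where $i\geqslant0$, and let $X_i$ be the set of vertices at which at least one of them is nonzero.
Put $u$ and $u'$ in the same part if $M_{uv}=M_{u'v}$ for all $v\in X_i$.
If this partition fails, choose a balanced vector $y_{i+1}$ with at most $s$ nonzero entries and $N(y_{i+1})<0$.
Then $\ip{y_{i+1}}{x_v}=0$ for all $v\in X_i$, so $y_{i+1}$ is orthogonal to $y_1,\dots,y_i$.
There cannot be $r+1$ pairwise orthogonal vectors of negative norm.
Hence the process stops with $|X_i|\leqslant sr$.
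\end{proof}

The next lemma produces the tails.

\begin{lemma}\label{lem:tails}
There exist a partition $\cP$ of $V$ into at most $C_1^{r+1}$ parts, where $C_1=C_1(B,t)$, and short vectors $w_v$ $(v\in V)$ such that
\begin{equation}\label{eq:diff}
\ip{x_u-x_{u'}}{x_v-x_{v'}}=(w_u-w_{u'},\,w_v-w_{v'})
\end{equation}
whenever $u,u'$ lie in one part and $v,v'$ lie in one part.
\end{lemma}
\begin{proof}
We first fix the constants.
By Ramsey's theorem, for each $k\geqslant2$ there is a number $R(k)$, depending also on $B$, such that any $R(k)$ vertices include a homogeneous set of $k$ vertices.
Choose $\eta\in(0,1/4)$ with the following property: if a symmetric integer matrix of order at most $s_0$ has entries in $[-2,2]$ and is entrywise within $\eta$ of a positive semidefinite matrix, then it is positive semidefinite.
This is possible because there are only finitely many such integer matrices.
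Choose an integer $q\geqslant t$ with $q>512BR(t)$ and $7/\sqrt q\leqslant\eta$, and put $s=s_0(q+1)$.
None of these numbers depends on $r$.

Let $\cP_0$ be the partition given by Lemma~\ref{lem:partition}.
In this proof, balanced means balanced for $\cP_0$.
For any set of at most $s$ vertices, the form is positive semidefinite on the space of balanced vectors supported on that set.

Call $Q\subset V$ a \textbf{simplex} if it lies in one part of $\cP_0$, has $q$ elements, and is homogeneous with gap $2$.
If $Q$ is a simplex or a single vertex, put
\[
c_Q=\frac1{|Q|}\sum_{z\in Q}x_z,\qquad h_z=x_z-c_Q\quad(z\in Q).
\]
For a simplex $Q$, the vectors $h_z$ are balanced and have Gram matrix $2I-\frac2qJ$.
We claim that every balanced vector $d$ with at most $q+1$ nonzero entries satisfies
\begin{equation}\label{eq:bessel}
\sum_{z\in Q}\ip{d}{h_z}^2\leqslant2N(d).
\end{equation}
Indeed, let $S$ be the left-hand side and let $y=\sum_z\ip{d}{h_z}h_z$.
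Then $\ip dy=S$ and $N(y)\leqslant2S$, and the Cauchy--Schwarz inequality gives $S^2\leqslant2S\,N(d)$.

\smallskip
\noindent\emph{Step 1: covering by centroids.}
Fix a part $P$ of $\cP_0$.
A simplex or single vertex $Q\subset P$ \textbf{covers} a vertex $v\in P$ if $N(x_v-c_Q)<5/2$.
Choose simplices $Q_1,Q_2,\dots$ in $P$ for as long as possible, each consisting of vertices that are not covered by the earlier ones.

Suppose that $R(t)$ simplices are chosen.
Let $i<j$ and $v\in Q_j$, and put $d=x_v-c_{Q_i}$.
Then $5/2\leqslant N(d)\leqslant4B$, since the absolute values of the entries of $d$ sum to at most $2$.
By \eqref{eq:bessel}, all but at most $512B$ vertices $z\in Q_i$ satisfy $|\ip{d}{h_z}|<1/8$.
For these vertices
\[
N(x_v-x_z)=N(d)-2\ip{d}{h_z}+2-\frac2q>4.
\]
Since $q>512BR(t)$, we can choose $z_i\in Q_i$, for $i=R(t),\dots,1$ in this order, so that $N(x_{z_i}-x_{z_j})>4$ whenever $i<j$.
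These $R(t)$ vertices include a homogeneous set of $t$ vertices, and its gap is at least $3$.
This contradicts admissibility, so fewer than $R(t)$ simplices are chosen.

The set of vertices of $P$ that are still uncovered contains no simplex.
Choose a maximal subset $W$ of it with $N(x_u-x_v)\geqslant3$ for all distinct $u,v\in W$.
A homogeneous subset of $W$ has gap at least $2$, so it has fewer than $q$ vertices.
Hence $|W|<R(q)$.
By maximality, every uncovered vertex is covered by a single vertex of $W$.

Do this in every part, and assign to each vertex $v$ one of the chosen sets $Q(v)$ that covers it.
Let $\cP$ be the partition of $V$ according to $Q(v)$.
It has at most $(R(t)+R(q))(2B+1)^{sr}$ parts.
Each vector $d_v=x_v-c_{Q(v)}$ is balanced, has at most $q+1$ nonzero entries, and satisfies $0\leqslant N(d_v)<5/2$.

\smallskip
\noindent\emph{Step 2: rounding.}
Fix $u,v\in V$, possibly equal.
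Choose $y\in Q(u)$ and $z\in Q(v)$ independently and uniformly at random.
Then
\[
\ip{x_u-x_y}{x_v-x_z}=\ip{d_u}{d_v}-\ip{d_u}{h_z}-\ip{h_y}{d_v}+\ip{h_y}{h_z},
\]
and the left-hand side is an integer.
We have $h_z=0$ if $Q(v)$ is a single vertex, and likewise for $h_y$.
So by \eqref{eq:bessel} the last three terms have mean squares at most $5/q$, $5/q$, and $4/q$.
The root mean square of their sum is therefore less than $7/\sqrt q\leqslant\eta$.
Hence $\ip{d_u}{d_v}$ is within $\eta$ of an integer, which we call $T_{uv}$.

By the Cauchy--Schwarz inequality $|\ip{d_u}{d_v}|<5/2$, so $|T_{uv}|\leqslant2$.
Any $s_0$ of the vectors $d_v$ are supported on at most $s$ vertices, and so have a positive semidefinite Gram matrix.
By the choice of $\eta$ and Lemma~\ref{lem:witt}, there are short vectors $w_v$ with $T_{uv}=(w_u,w_v)$.

Finally, $x_u-x_{u'}=d_u-d_{u'}$ when $u$ and $u'$ lie in one part of $\cP$.
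The two sides of \eqref{eq:diff} are therefore integers that differ by at most $4\eta<1$.
\end{proof}

Fix $\cP$ and the vectors $w_v$ as in Lemma~\ref{lem:tails}.
By \eqref{eq:diff}, the form is positive semidefinite on the whole space $Z$ of vectors that are balanced for $\cP$.
It remains to control the inner products of $Z$ with individual vertices.

For $X\subset V$, write $u\equiv_Xu'$ if $u$ and $u'$ lie in one part of $\cP$ and $M_{uz}=M_{u'z}$ for all $z\in X$.
An \textbf{$(X,z)$-list} is a finite sequence of pairs $(u_i,u_i')$, not necessarily distinct, such that
\[
u_i\equiv_Xu_i'\quad\text{and}\quad M_{u_iz}>M_{u_i'z}\qquad\text{for all }i,
\]
and such that the vectors $w_{u_i}-w_{u_i'}$ have pairwise disjoint supports.
Put $\rho=r+1$ and $\ell=9B\rho^4(2B+1)^{2r}$.

\begin{lemma}\label{lem:lists}
There is a set $X$ of at most $r$ vertices such that, for every $z\in V$, every $(X,z)$-list has length less than $\ell$.
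\end{lemma}
\begin{proof}
Suppose not.
Then we can choose $z_1,\dots,z_\rho$ in turn so that, for each $j$, there is a $(\{z_1,\dots,z_{j-1}\},z_j)$-list of length $\ell$.
Let $g_j\in Z$ be the average of the vectors $x_{u_i}-x_{u_i'}$ over this list.
The vectors $w_{u_i}-w_{u_i'}$ are pairwise orthogonal and have norm at most $8$, so $N(g_j)\leqslant8/\ell$ by \eqref{eq:diff}.

Let $U_{jk}=\ip{g_j}{x_{z_k}}$.
The matrix $U$ is upper triangular, its diagonal entries are at least $1$, and all its entries have absolute value at most $2B$.
By back substitution, the entries of $U^{-1}$ have absolute value at most $(2B+1)^r$.
Put $\tilde g_j=\sum_k(U^{-1})_{jk}\,g_k$.
Then $\ip{\tilde g_j}{x_{z_k}}=\delta_{j,k}$, and since the form is positive semidefinite on $Z$,
\[
|\ip{\tilde g_j}{\tilde g_k}|\leqslant\frac{8\rho^2(2B+1)^{2r}}{\ell}<\frac1{B\rho^2}.
\]
The Gram matrix of the $\rho$ vectors $x_{z_j}-B\rho\,\tilde g_j$ is $-2B\rho I+F$, where
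\[
F_{jk}=M_{z_jz_k}+B^2\rho^2\ip{\tilde g_j}{\tilde g_k}.
\]
Since $|F_{jk}|<2B$, this Gram matrix is negative definite.
Hence $\ind M\geqslant r+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Let $X$ be as in Lemma~\ref{lem:lists}.
In each part $P$ of $\cP$ choose a vertex $z_P$, and choose an $(X,z_P)$-list of the greatest possible length.
Let $Y$ be the union, over all $P$, of the support of $w_{z_P}$ and the supports of the vectors $w_{u_i}-w_{u_i'}$ from this list.
Then $|Y|\leqslant4\ell|\cP|$.

Put $L_{uv}=M_{uv}-(w_u,w_v)$.
We claim that the rows of $L$ indexed by $u$ and $u'$ are equal whenever $u\equiv_Xu'$ and $w_u^Y=w_{u'}^Y$.
For such a pair, the support of $w_u-w_{u'}$ is disjoint from $Y$.
Hence, for each part $P$, we have $(w_u-w_{u'},w_{z_P})=0$.
We also have $M_{uz_P}=M_{u'z_P}$, since otherwise $(u,u')$ or $(u',u)$ would extend the list chosen for $z_P$.
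Thus $L_{uz_P}=L_{u'z_P}$.
For every $v\in P$, equation \eqref{eq:diff} now gives
\[
L_{uv}-L_{u'v}=L_{uz_P}-L_{u'z_P}=0,
\]
which proves the claim.

The number of distinct rows of $L$ is therefore at most
\[
|\cP|\,(2B+1)^r\bigl(1+240(4\ell|\cP|)^2\bigr).
\]
This is at most $C^{r+1}$ for a suitable $C=C(B,t)$.
\end{proof}

Theorem~\ref{thm:exp} is the case $M=A(G)+2I$.

\section{Cores of minimal index}
\label{sec:index}

The core found in Section~\ref{sec:class} may have a larger index than $M$.
In this section we correct this by moving a bounded number of blocks from the tails into the core.

Fix a symmetric integer matrix $\Omega$ of order $K_0$.
A \textbf{configuration} consists of a finite or countable set $V$, a map $\tau\colon V\to\{1,\dots,K_0\}$, and short vectors $w_v$ $(v\in V)$ in a lattice $\Lambda$ with at most countably many blocks.
For a set $Y$ of blocks, define
\[
L^Y_{uv}=\Omega_{\tau(u)\tau(v)}+(w_u^Y,w_v^Y),
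\]
and let $M$ be this matrix when $Y$ is the set of all blocks.
The index of an infinite matrix is the supremum of the indices of its finite principal submatrices.
If $Y\subset Y'$, then $L^{Y'}-L^Y$ is positive semidefinite, and so $\ind L^{Y'}\leqslant\ind L^Y$.

\begin{lemma}\label{lem:infinite}
If a configuration satisfies $\ind M\leqslant r$, then $\ind L^Y\leqslant r$ for some finite set $Y$ of blocks.
\end{lemma}
\begin{proof}
Let $E$ be the Hilbert space completion of $\Lambda\otimes\R$, and let $f_1,\dots,f_{K_0}$ be the standard basis of $\R^{K_0}$.
The Hilbert space $\R^{K_0}\oplus E$ also carries the continuous form $\Omega\oplus I$.
Let $\cS$ be the closed span of the vectors $f_{\tau(v)}\oplus w_v$, whose Gram matrix under $\Omega\oplus I$ is $M$.
By continuity, $\cS$ has no subspace of dimension $r+1$ on which $\Omega\oplus I$ is negative definite.
The vectors $f_{\tau(v)}\oplus w_v^Y$ have Gram matrix $L^Y$, so it is enough to find a finite set $Y$ for which they all lie in $\cS$.

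The orthogonal complement of $\cS$ for the Hilbert space inner product is
\[
\cN=\{\,b\oplus\xi : b_{\tau(v)}+(\xi,w_v)=0\text{ for all }v\in V\,\}.
\]
Hence we need a finite set $Y$ such that
\begin{equation}\label{eq:goal}
(\xi,w_v-w_v^Y)=0\qquad\text{for all }v\in V\text{ and }b\oplus\xi\in\cN.
\end{equation}
Let $H$ be the graph on the set of blocks in which $i$ and $j$ are adjacent when $w_v=\pm e_i\pm e_j$ for some $v$.
For a block $i$, let $|\xi_i|$ be the length of the component of $\xi$ in that block.

\smallskip
\noindent\emph{Claim: if $b\oplus\xi\in\cN$, then $b\oplus\xi^{Y'}\in\cN$ for some finite set $Y'$.}

Choose $\beta>0$ such that every nonzero entry of $b$ has absolute value at least $\beta$.
Let $Y_0$ be the finite set of blocks $i$ with $|\xi_i|\geqslant\beta/2$.
If the support of $w_v$ misses $Y_0$, then $|(\xi,w_v)|<\beta$, and so $(\xi,w_v)=0$.
It follows that $|\xi_i|$ is constant on each component of $H-Y_0$.
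Since $\xi\in E$, every such component on which $\xi$ is nonzero is finite.

Suppose that $j\notin Y_0$ is adjacent to some $i\in Y_0$, say $w_v=\pm e_i\pm e_j$.
Then $|\xi_j|=|b_{\tau(v)}\pm(\xi,e_i)|$, which lies in a fixed finite set.
Since $\xi\in E$, only finitely many such $j$ have $|\xi_j|\neq0$.
Let $Y'$ be the union of $Y_0$ and the components of $H-Y_0$ that contain these blocks $j$.
The set $Y'$ is finite.

We check that $(\xi-\xi^{Y'},w_v)=0$ for every $v$.
This is clear if the support of $w_v$ lies in $Y'$.
If the support misses $Y'$, the inner product is $(\xi,w_v)=0$.
Otherwise $w_v=\pm e_i\pm e_j$ with $i\in Y'$ and $j\notin Y'$.
Then $i\in Y_0$, and hence $|\xi_j|=0$.
This proves the claim.

\smallskip
By the claim, there are finitely many elements $b\oplus\xi$ of $\cN$, each with $\xi$ of finite support, whose parts $b$ span the projection of $\cN$ to $\R^{K_0}$.
Let $Y$ be a finite set of blocks that contains these supports and contains every finite component of $H$ that it meets.
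The chosen elements satisfy \eqref{eq:goal}.

Every element of $\cN$ is a linear combination of the chosen elements and an element $0\oplus\kappa\in\cN$.
Here $(\kappa,w_v)=0$ for all $v$, so $|\kappa_i|$ is constant on each component of $H$, and is zero on the infinite components.
If the support of $w_v$ lies in $Y$ or misses $Y$, then $(\kappa,w_v-w_v^Y)=0$ is immediate.
Otherwise the support lies in an infinite component, and the equation holds again.
This proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:uniform}
There is a number $y_0$, computable from $\Omega$ and $r$, such that every finite configuration with $\ind M\leqslant r$ satisfies $\ind L^Y\leqslant r$ for some set $Y$ of at most $y_0$ blocks.
\end{lemma}
\begin{proof}
A \textbf{chain} of length $k$ is a finite configuration with $\ind M\leqslant r$, together with sets
$\emptyset=X_0\subset X_1\subset\dots\subset X_k=V$,
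subject to the following conditions.
Let $Y_i$ be the union of the supports of the vectors $w_v$ with $v\in X_i$.
We require that every block lies in $Y_k$ and that, for each $i<k$,
\[
|X_{i+1}\setminus X_i|\leqslant K_0(1+240|Y_i|^2)
\]
and the principal submatrix of $L^{Y_i}$ on $X_{i+1}$ has index greater than $r$.
Since $|Y_i|\leqslant2|X_i|$, there are only finitely many chains of each length, up to relabelling vertices and blocks.
Restricting a chain to $X_i$ and $Y_i$ gives a chain of length $i$.

Suppose that there are chains of every length.
By K\"onig's lemma there is an infinite sequence of chains, each extending the previous one.
Their union is a configuration with $\ind M\leqslant r$.
Every finite set $Y$ of its blocks lies in some $Y_i$, and so $\ind L^Y\geqslant\ind L^{Y_i}>r$.
This contradicts Lemma~\ref{lem:infinite}.
Hence there is no chain of some length $k_0$, and $k_0$ can be found by a finite search.

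Now take any finite configuration with $\ind M\leqslant r$, and start with $X_0=\emptyset$.
If $\ind L^{Y_i}>r$, form $X_{i+1}$ by adding to $X_i$ one vertex for each value taken by the pair $(\tau(v),w_v^{Y_i})$.
The principal submatrix of $L^{Y_i}$ on $X_{i+1}$ then has the same index as $L^{Y_i}$.
This process builds a chain, so it stops at some $i<k_0$.
At that point $\ind L^{Y_i}\leqslant r$, and $|Y_i|$ is bounded in terms of $K_0$ and $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
By part (i), the matrix $M$ comes from a configuration in which $\Omega$ has order $K_0\leqslant C^{r+1}$ and entries in $[-B-2,B+2]$.
There are finitely many such matrices $\Omega$.
Choose $Y$ as in Lemma~\ref{lem:uniform}.
Then $M$ has a root decomposition with core $L^Y$ and tails $w_v-w_v^Y$.
This core has index at most $r$, and it has at most $K_0(1+240y_0^2)$ distinct rows.
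\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=K(2,2,r)$.
There are finitely many symmetric integer matrices of order at most $K$ with entries in $[-4,4]$ and index at most $r$.
Write each of them as the Gram matrix of vectors in $\R^{K,r}$, and let $\cC_r$ be the set of all the vectors used.
If $G$ has at most $r$ eigenvalues less than $-2$, then Theorem~\ref{thm:general}(ii), applied to $A(G)+2I$, gives the required representation.
Conversely, a Gram matrix of vectors in a space with $r$ negative squares has index at most $r$.
\end{proof}

\section{Exceptional cores}
\label{sec:lower}

In this section we construct graphs that need large cores.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Take independent vertices $z_1,\dots,z_r$.
For each subset $S$ of them, add $9\cdot2^r$ vertices with neighbourhood $S$.
Deleting $z_1,\dots,z_r$ leaves no edges, so $M=A(G)+2I$ has index at most $r$.

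Suppose that $M$ has a root decomposition of size less than $2^r$.
For each $S$, some class contains nine of the added vertices with neighbourhood $S$.
The same class must occur for two different sets $S$ and $S'$.
Let $u_1,\dots,u_9$ and $u_1',\dots,u_9'$ be the corresponding vertices, and let $z$ lie in exactly one of $S$ and $S'$.
The vectors $x_{u_i}-x_{u_i'}$ lie in the kernel of the core.
Hence the vectors $w_{u_i}-w_{u_i'}$ are pairwise orthogonal, have norm $4$, and have inner product $\pm1$ with $w_z$.
Bessel's inequality gives $(w_z,w_z)\geqslant9/4$, a contradiction.
\end{proof}

For part (ii) we use Gaussian elimination on a rooted tree $F$, as in \cite{JT}.
Starting from the leaves, define the \textbf{pivot} of a vertex $z$ by
\[
\pi(z)=2-\sum_{z'}\frac1{\pi(z')},
\]
where $z'$ runs over the children of $z$.
If all pivots other than that of the root are nonzero, then $A(F)+2I$ is congruent to the diagonal matrix of pivots.
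A path on $a-1$ vertices, rooted at one end, has positive pivots, and the reciprocal of the pivot of its root is $1-1/a$.

\begin{lemma}\label{lem:tower}
For each $r\geqslant1$ there is a rooted tree $F_r$ with nonzero pivots, exactly $r$ of them negative, whose root has pivot $-1/D_r$ with $D_r\geqslant2\tw(r)$.
\end{lemma}
\begin{proof}
Put $D_0=0$, and suppose that $D_{r-1}$ has been defined.
Let $k=\lfloor D_{r-1}\rfloor+3$ and $\theta_0=k-2-D_{r-1}$, so that $0<\theta_0\leqslant1$.
Apply the greedy algorithm for unit fractions: for $i=1,\dots,k$ put
\[
a_i=\lfloor1/\theta_{i-1}\rfloor+1,\qquad\theta_i=\theta_{i-1}-1/a_i.
\]
Then $a_i\geqslant2$ and $0<\theta_i\leqslant\theta_{i-1}^2/(1+\theta_{i-1})\leqslant\theta_{i-1}/2$.

To form $F_r$, join a new root to one end of each of $k$ paths, on $a_1-1,\dots,a_k-1$ vertices.
If $r>1$, join it also to the root of $F_{r-1}$.
The new root has pivot
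\[
2+D_{r-1}-\sum_{i=1}^k\Bigl(1-\frac1{a_i}\Bigr)=-\theta_0+(\theta_0-\theta_k)=-\theta_k.
\]
Thus $D_r=1/\theta_k\geqslant2^k>4\cdot2^{D_{r-1}}$, and the bound on $D_r$ follows by induction.
\end{proof}

For example, $F_1$ is the diagram $E_{10}$, and $D_1=42$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $G_k$ be the tree obtained by joining a new root $z$ to the root of $F_r$ and to $k$ new leaves.
Then $\pi(z)=2+D_r-k/2$.
Take $k=\lfloor2D_r\rfloor+4$.
Then $A(G_k)+2I$ has index $r$, while $A(G_{k+1})+2I$ has index $r+1$.

A representation of $G_k$ as in Theorem~\ref{thm:main} gives a root decomposition $L+T$ of size at most $|\cC_r|$ with $\ind L\leqslant r$.
We show that no class contains five of the new leaves.
This gives $|\cC_r|\geqslant k/4>D_r/2\geqslant\tw(r)$.

Suppose that new leaves $u_1,\dots,u_5$ lie in one class.
On these vertices $T=2I-bJ$ for some integer $b$.
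We have $b\geqslant0$ because the tails are short, and $5b\leqslant2$ because $T$ is positive semidefinite.
So $b=0$, and the five tails are pairwise orthogonal of norm $2$.
For any other vertex $v$, the integer $\gamma=(w_{u_i},w_v)$ does not depend on $i$.
Bessel's inequality gives $5\gamma^2/2\leqslant2$, so $\gamma=0$.
Therefore the row of $L$ indexed by $u_1$ has entry $1$ at $z$ and entry $0$ elsewhere.

Add one more vertex to the class of $u_1$, with tail $e_i+e_j$ for two new blocks $i$ and $j$.
The result is a root decomposition of $A(G_{k+1})+2I$ whose core has the same index as $L$.
Hence $A(G_{k+1})+2I$ has index at most $r$, a contradiction.
\end{proof}

At the threshold $-3$, a single eigenvalue cannot be confined to a bounded core, even if the matrix $T$ is only required to be positive semidefinite.

\begin{theorem}\label{thm:three}
For every $K$ there is a graph $G$ with exactly one eigenvalue less than $-3$ and the following property.
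The matrix $A(G)+3I$ is not of the form $L+T$, where $L$ is a symmetric integer matrix with at most $K$ distinct rows, and $T$ is positive semidefinite with diagonal entries at most $3$.
\end{theorem}
\begin{proof}
By \cite{MSS}, there are connected $5$-regular graphs of arbitrarily large order $n$ with second largest eigenvalue at most $4$.
Let $G$ be obtained from such a graph by subdividing every edge once.
The nonzero eigenvalues of $G$ have the form $\pm\sqrt{5+\theta}$, where $\theta$ is an eigenvalue of the original graph.
So $-\sqrt{10}$ is the only eigenvalue less than $-3$, it is simple, and $M=A(G)+3I$ has spectral radius less than $7$.

Suppose that $M=L+T$ as in the statement.
The diagonal of $L$ is non-negative.
Let $P$ and $P'$ be classes of equal rows of $L$, possibly the same, each with at least $15$ vertices.
Let $y$ and $y'$ be their characteristic vectors, scaled to unit length.
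Then $y^\top Ty\leqslant y^\top My<7$, and likewise for $y'$.
Hence $|y^\top Ty'|<7$ and $|y^\top Ly'|<14$.
Since $y^\top Ly'$ is an integer multiple of $\sqrt{|P||P'|}$, the matrix $L$ vanishes on $P\times P'$.

Deleting the other classes removes at most $14K$ vertices and leaves a graph with smallest eigenvalue at least $-3$.
But this graph is bipartite, with parts of size at most $n$ and $5n/2$, and it has at least $5n-70K$ edges.
For large $n$ its smallest eigenvalue is therefore at most $-(5n-70K)/\sqrt{5n^2/2}<-3$.
\end{proof}

\section{Edge-signed graphs and Hoffman's problem}
\label{sec:appl}

A \textbf{negative clique} of an edge-signed graph is a set of vertices that are pairwise joined by edges labelled $-1$.
The homogeneous sets of $A(\Sigma)+2I$ with gap at least $3$ are precisely the negative cliques with at least two vertices.
Theorem~\ref{thm:general} therefore gives the following.

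\begin{corollary}\label{cor:signed}
Theorems~\ref{thm:main} and~\ref{thm:exp} hold for edge-signed graphs with no negative clique on $t$ vertices, with $\cC_r$ and $C$ depending on $t$.
\end{corollary}

\begin{remark}
By Lemma~\ref{lem:converse}, the condition on negative cliques cannot be dropped.
Without it, the case $r=1$ contains the whole problem at $-3$.
Indeed, let $G$ be any graph with $\lambda_1(G)\geqslant-3$, and let $\Sigma$ be its complement with every edge labelled $-1$.
Then $A(\Sigma)+2I=(A(G)+3I)-J$ has index at most $1$.
\end{remark}

Next we apply Theorem~\ref{thm:general}(ii) to $I-A(G)$, and argue as in the proof of Theorem~\ref{thm:main}.
For $k=2$ the result answers Hoffman's problem up to the determination of a finite set, with no assumption on the clique number.

\begin{corollary}\label{cor:hoffman}
For every $k\geqslant1$ there exist an integer $p$ and a finite set $\mathcal D_k\subset\R^{p,k-1}$ with the following property.
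A graph $G$ has fewer than $k$ eigenvalues greater than $1$ if and only if $I-A(G)$ is the Gram matrix of vectors $c_v+w_v$, where $c_v\in\mathcal D_k$ and $w_v$ is a short vector in an orthogonal summand $\Z^n\oplus E_8^m$.
\end{corollary}

In the last two corollaries, $C$ is the constant of Theorem~\ref{thm:exp}.

\begin{corollary}\label{cor:parts}
If a graph has at most $r$ eigenvalues less than $-2$, then its vertex set can be partitioned into at most $C^{r+1}$ sets, each inducing a graph with smallest eigenvalue at least $-2$.
\end{corollary}
\begin{proof}
On a class of a root decomposition we have $A(G)+2I=bJ+T$, where $b=2-(w_v,w_v)\geqslant0$ for any vertex $v$ of the class.
\end{proof}

Finally we consider the strict inequality.
For an edge-signed graph $\Sigma$ and a vertex $v$, let $\hat A(\Sigma,v)$ be the matrix obtained from $A(\Sigma)$ by changing the diagonal entry at $v$ to $-1$.
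The connected edge-signed graphs with smallest eigenvalue greater than $-2$, and the pairs $(\Sigma,v)$ for which $\hat A(\Sigma,v)+2I$ is positive definite, are classified in \cite{GKMST}.
Outside a bounded core, these describe every graph with boundedly many eigenvalues in $(-\infty,-2]$.

\begin{corollary}\label{cor:strict}
Let $G$ be a graph with $\lambda_{r+1}(G)>-2$.
By deleting at most $r+C^{r+1}$ vertices, one obtains a graph $G'$ with $A(G')+2I=L+T$, where $L$ has at most $C^{r+1}$ distinct rows, and $T$ is a direct sum of positive definite matrices of the forms $A(\Sigma)+2I$ and $\hat A(\Sigma,v)+2I$ with $\Sigma$ connected.
\end{corollary}
\begin{proof}
Take the root decomposition $L+T$ of $A(G)+2I$ given by Theorem~\ref{thm:exp}.
The space $\ker L\cap\ker T$ lies in the kernel of $A(G)+2I$, so it has dimension at most $r$.
Since $L$ has rank at most $C^{r+1}$, the nullity of $T$ is at most $r+C^{r+1}$.
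We can therefore delete at most this many vertices so that the remaining tails are linearly independent.
Their Gram matrix is positive definite, so its off-diagonal entries lie in $\{0,\pm1\}$.

It remains to show that an irreducible summand of this Gram matrix has at most one diagonal entry equal to $1$.
If it has one, then its tails lie in $\Z^n$, and together they use $k$ coordinates, say.
By irreducibility, the tails $\pm e_i\pm e_j$ among them are the edges of a connected multigraph on these coordinates.
So at least $k-1$ of the tails have norm $2$, and by linear independence at most one has norm $1$.
\end{proof}

\end{document}
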